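# Extremal average scattering entropy of quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average scattering entropy of a quantum graph with $l$ leads has been computed for many particular graphs, but its only general bound was the Shannon value $\log_2 l$. We study its supremum over all graphs with Neumann vertices and arbitrary edge lengths. Asymptotically, the supremum lies between $0.823\log_2 l$ and $0.867\log_2 l$. If only the number $E$ of edges is prescribed, the same law holds with $2\log_2E$ in place of $\log_2 l$. For an entrance vertex of large degree $d$, the supremum is asymptotic to $(4/d)\log_2(dl)$, uniformly in $l$. For the Rényi entropy of order $\alpha>1$, the supremum over all graphs is finite, and we find it exactly. With two leads, the largest average entropy lies between $0.880$ and $0.983$.

## I. Introduction

This work asks how large the average scattering entropy of a quantum graph can be. A die with $l$ faces carries at most $\log l$ bits, with equality when it is fair (throughout, $\log=\log_2$). A graph with $l$ leads resembles a die whose bias depends on the wave number $k$: a particle entering by lead 1 leaves by lead $j$ with probability $p_j(k)$. Silva, Andrade and Bazeia [1] defined the average scattering entropy $\bar H$ as the mean of $H=-\sum_jp_j\log p_j$ over a period in $k$. One might expect a sufficiently elaborate graph to act as a nearly fair die at most wave numbers. We show that in general it cannot.

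Reference [1] evaluated $\bar H$ for star, cycle, wheel, complete and fishbone graphs. It left open the case of incommensurate lengths and the relation between $\bar H$ and the complexity of the graph. Later work treated aperiodic and random arrangements [2], and the Rényi and Tsallis entropies [3]. These studies concern particular families, and we know of no earlier general bound other than $\bar H\le\log l$.

Several of our tools are classical. The mean scattering matrix of a graph equals its prompt part [4,5], an instance of the analyticity principle of Ref. [6]. Averages over $k$ can be turned into torus averages [7]. The idea that analyticity limits broadband matching goes back to Bode and Fano [8]. Our examples are pumpkin chains [9], for which we use the Schur recursion and the Szegő sum rule [10].

We prove the following results.

**(i)** The supremum $\mathcal H_l$ of $\bar H$ over graphs with $l$ leads obeys

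$$0.823\le\liminf_{l\to\infty}\frac{\mathcal H_l}{\log l}\le\limsup_{l\to\infty}\frac{\mathcal H_l}{\log l}\le0.867. \tag{1}$$

**(ii)** The supremum $\mathcal H^E$ over graphs with at most $E$ edges and any number of leads obeys

$$0.823\le\liminf_{E\to\infty}\frac{\mathcal H^E}{2\log E}\le\limsup_{E\to\infty}\frac{\mathcal H^E}{2\log E}\le0.867. \tag{2}$$

**(iii)** The supremum $\mathcal H_{d,l}$ over graphs with $l$ leads and an entrance vertex of degree $d$ obeys

$$\frac{4d-5}{d^2}\log(l-1)\le\mathcal H_{d,l}\le\frac{4d-4}{d^2}\log(l-1)+1\qquad(l\ge d\ge3), \tag{3}$$

$$\mathcal H_{d,l}=[1+o(1)]\,\frac4d\log(dl)\qquad(d\to\infty,\ \text{uniformly in } l\ge2). \tag{4}$$

**(iv)** For $\alpha>1$, the average Rényi entropy over all graphs with entrance degree $d\ge3$ has

$$\sup\bar H_\alpha=\frac{2\alpha}{\alpha-1}\log\frac d{d-2}. \tag{5}$$

**(v)** One has $0.880<\mathcal H_2<0.983$, $\mathcal H_4=\log4$, and $\mathcal H_l<\log l$ for every $l\ge6$.

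In Sec. II we describe the scattering and define $\bar H$ for arbitrary lengths. Section III derives the upper bounds, and Sec. IV gives examples that complete the proofs of (i)–(iii). Section V proves (iv) and (v), and we conclude in Sec. VI.

## II. Scattering in quantum graphs

We consider finite connected metric graphs with $l\ge2$ leads and the free Schrödinger operator. Loops and parallel edges are allowed, and a *line* is an edge or a lead. A Neumann vertex of degree $d_v$ has reflection amplitude $r_v=2/d_v-1$ and transmission amplitude $2/d_v$. Dead ends may also be Dirichlet, with $r_v=-1$.

Vertices of degree 2 are transparent, and we erase them. We discard the straight line, for which $\bar H=0$. Every lead then ends at a vertex of degree at least 3, and $d$ denotes this degree for the entrance lead. Conversely, inserting vertices of degree 2 makes all our extremal examples simple and equilateral, without affecting (i)–(v).

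The vertex amplitudes form a real orthogonal matrix. Call its blocks $S_0$ (lead to lead), $B$ (lead to edge), $B'$ (edge to lead) and $U$ (edge to edge). With $D=\mathrm{diag}(e^{ik\ell_e})$ on the directed edges, the scattering matrix is [4,11]

$$S(k)=S_0+B'D(1-UD)^{-1}B=\sum_{\lambda\ge0}S_\lambda e^{i\lambda k}. \tag{6}$$

The expansion holds for $\operatorname{Im}k>0$, and $\lambda$ runs over the discrete set of path lengths. The matrix $S$ is analytic and contractive in the upper half-plane, and continuous, unitary and symmetric on the real axis. We write

$$p_j=|S_{j1}|^2,\qquad r=S_{11},\qquad R=|r|^2,\qquad T=1-R.$$

The constant term of $r$ is $r_0=2/d-1$.

For arbitrary lengths we define

$$\bar H=\langle H\rangle,\qquad\langle f\rangle=\lim_{K\to\infty}\frac1K\int_0^Kf(k)\,dk. \tag{7}$$

This limit exists for every continuous function of $S$. Indeed, the orbit $k\mapsto(e^{ik\ell_e})_e$ is equidistributed in its closure, which is a torus. On this torus $\det(1-UD)$ is real analytic. It is not identically zero, because along the orbit it is an entire function of $k$ that tends to 1 as $\operatorname{Im}k\to\infty$. The integrand is therefore bounded and continuous outside a closed null set, and its mean equals its Haar integral. The same argument allows extra factors $e^{i\lambda k}$. For commensurate lengths, Eq. (7) is the definition of Ref. [1].

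We need two consequences of analyticity. Let $f$ be a polynomial in the entries of $S$. Shifting the integration line upward, and then applying Bessel's inequality, gives

$$\langle fe^{-i\lambda k}\rangle=f_\lambda,\qquad\langle|f|^2\rangle\ge\sum_\lambda|f_\lambda|^2, \tag{8}$$

where $f_\lambda=0$ for $\lambda<0$. Next, for any constant $c$, the function $\max(\log R,-c)$ is bounded and subharmonic, so it lies below its Poisson integral. Averaging over $\operatorname{Re}k$ and letting $\operatorname{Im}k\to\infty$ gives

$$\langle\max(\log R,-c)\rangle\ge\log r_0^2. \tag{9}$$

Finally, the *admittance* of a set of lines leaving a vertex is $Y=\sum\psi'/(ik\psi)$, evaluated at the vertex for the solution that is outgoing in the leads beyond it. A lead has $Y=1$. If $Y$ refers to the other $d-1$ lines at the entrance, then $r=(1-Y)/(1+Y)$. A *bundle* of $m$ parallel edges of length $a$, followed by an admittance $Y'$, has admittance $Y$ given by

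$$\frac{Y-m}{Y+m}=e^{2ika}\,\frac{Y'-m}{Y'+m}. \tag{10}$$

For $\operatorname{Im}k\ge0$ this map sends the right half-plane into itself. For real $k$ it preserves the hyperbolic distance.

## III. Bounds on the average scattering entropy

Let $h$ be the binary entropy, $\bar T=\langle T\rangle$, and $p'_j=\langle p_j\rangle/\bar T$ for $j\ge2$. Concavity of the entropy gives

$$\bar H\le h(\bar T)+\bar T H(p')\le h(\bar T)+\bar T\log(l-1). \tag{11}$$

By Eq. (8), $\langle R\rangle\ge r_0^2$, that is,

$$\bar T\le\tau_d:=\frac{4(d-1)}{d^2}. \tag{12}$$

This proves the upper bound in Eq. (3). The right side of Eq. (11) increases for $\bar T\le1-1/l$, so

$$\bar H\le h(\tau_d)+\tau_d\log(l-1)\qquad\text{if }l(d-2)^2\ge d^2. \tag{13}$$

The condition holds for all $l\ge2$ when $d\ge7$. It also holds for $l=d\ge4$, where a single vertex attains equality. The star, wheel and complete graphs on $n$ vertices in Ref. [1] have $d=n$, the wheel being entered at its hub. Their observed decay is thus explained: $\bar H=O(\log n/n)$ for any edge lengths.

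We next bound $H(p')$ in terms of the number of edges. Let a vertex $v$ other than the entrance carry $m$ leads and $n_v$ edge ends. Its leads all have the same probability $p_j$. Let $e_v$ be the unit vector spread equally over them. The constant term of $e_v^TSe_v$ is $(m-n_v)/(m+n_v)$, and unitarity gives $mp_j+|e_v^TSe_v|^2\le1$. Hence, by Eq. (8),

$$m\langle p_j\rangle\le\frac{4mn_v}{(m+n_v)^2}\le\frac{4n_v}{m}.$$

These leads contribute at most $2\sqrt{n_v}\le2n_v$ to $\sum_{j\ge2}\langle p_j\rangle^{1/2}$. By Cauchy–Schwarz, the exit leads at the entrance vertex contribute at most $\sqrt{(d-1)\tau_d}\le2$. The whole sum is therefore at most $4E+2$. Using $H(p')\le2\log\sum_j\sqrt{p_j'}$ and $h(\bar T)-\bar T\log\bar T\le2$, we obtain

$$\bar H\le2+2\bar T\log(4E+2). \tag{14}$$

It remains to bound $\bar T$ for all graphs. For $d\ge4$, Eq. (12) gives $\bar T\le3/4$. For $d=3$ there must be a second echo after the prompt one. We claim that either $l=3$ and $R\equiv1/9$, or

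$$|r_\lambda|\ge4/27\quad\text{for some }\lambda>0. \tag{15}$$

To prove this, let $Y$ be the admittance of the two other lines at the entrance, and put $u=(Y-2)/(Y+2)$. Then

$$r=-\frac{1+3u}{3+u}=-\frac13-\frac89\Big(u-\frac{u^2}3+\cdots\Big). \tag{16}$$

If the two lines have equal length and end at a common vertex of degree 4, we pass to the two lines beyond that vertex. By Eq. (10), this only extracts a phase from $u$. Repeating the step as long as possible gives $u=e^{ick}\tilde u$ with $c\ge0$.

If both remaining lines are leads, then $l=3$ and $R\equiv1/9$. If they form a loop, then $\tilde u$ is a single exponential with coefficient $-1$, and Eq. (15) holds. Otherwise let $a$ be the shorter length and put $w=e^{2ika}$. The expansion of $\tilde u$ starts with $-sw/2$, where $s$ is the total amplitude of the return paths of length $2a$. By Eq. (16), the claim follows whenever $|s|\ge1/3$. There are three cases.

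1. Only one line has length $a$. Then $s=r_v$ for its end vertex, and $|s|\ge1/3$.
2. Both have length $a$ and end at one vertex, of degree $d_v\ne4$. Then $s=2(4/d_v-1)$, and $|s|\ge2/5$.
3. Both have length $a$ and end at different vertices. Then $s=r_v+r_{v'}$, and $|s|\ge1/3$ unless $v$ is a Neumann dead end and $r_{v'}=-\rho$ with $\rho\ge5/7$.

In the exceptional situation, let $-g(k)$ be the reflection amplitude of the whole subgraph that begins at $v'$, so that $g_0=\rho$. The two lines have admittances $(1-w)/(1+w)$ and $(1+wg)/(1-wg)$. Therefore

$$\tilde u=\frac{2w^2g-w(1-g)}{2+w(1-g)}.$$

Its coefficient at frequency $4a$ is $\rho+g_{2a}/2+(1-\rho)^2/4$, and Eq. (8) gives $|g_{2a}|\le\sqrt{1-\rho^2}\le2\sqrt6/7$. The term $u^2/3$ contributes at frequency $c+4a$ only when $c=0$, and it then subtracts $(1-\rho)^2/12$. Thus

$$|r_{c+4a}|\ge\frac89\cdot\frac{5-\sqrt6}{7}>\frac4{27},$$

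which proves the claim.

Equations (8) and (15) give $\bar T\le1-\frac19-\frac{16}{729}=\frac{632}{729}$. We insert this in Eqs. (11) and (14), and find that every graph obeys

$$\bar H\le1+\frac{632}{729}\log(l-1),\qquad\bar H\le2+\frac{632}{729}\cdot2\log(4E+2). \tag{17}$$

The excluded graphs with $l=3$ satisfy both inequalities because $\bar H\le\log3$. Since $632/729<0.867$, the upper bounds in Eqs. (1) and (2) follow.

## IV. Examples

### A. Graphs with both leads on one vertex

Equation (17) shows that a large entropy requires exponentially many edges. The converse fails. Attach two leads to a vertex of degree $d$ whose other $m=d-2$ lines enter an arbitrary compact graph, with admittance $Y$.

The function $(m-Y)/(m+Y)$ is the reflection amplitude for $m$ leads excited equally at that vertex. It is unimodular and has no constant term. By Eq. (8) all its positive moments vanish, so it is uniformly distributed on the circle. Hence $T=1/(1+X^2)$, where $X=iY/2$ has the Cauchy law of scale $\beta=m/2$.

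Now $H=\log(1+X^2)-\log X^2+T\log X^2$. The three terms have means $2\log(1+\beta)$, $-2\log\beta$ and $-2\log\beta/(\beta^2-1)$, so

$$\bar H=2\log(1+\beta)-\frac{2\beta^2}{\beta^2-1}\log\beta, \tag{18}$$

with a limit understood at $\beta=1$. This value does not depend on the size, topology or lengths of the attached graph. For $d=3$ and $d=4$ it reproduces the numbers $0.503258$ and $0.557305=2-1/\ln2$ reported for stars in Refs. [1,2].

### B. Horn graphs

Consider a chain of bundles of unit length with sizes $m_0,\dots,m_n$. The first "bundle" is the entrance lead, $m_0=1$, and the last consists of the $m_n=l-1$ exit leads. Put $w=e^{2ik}$ and $\gamma_j=(m_{j+1}-m_j)/(m_{j+1}+m_j)$. Equation (10) gives $r=-u_0$, where

$$u_j=\frac{\gamma_j+wu_{j+1}}{1+\gamma_jwu_{j+1}},\qquad u_n=0. \tag{19}$$

For real $k$ this implies

$$1-|u_j|^2=\frac{(1-\gamma_j^2)(1-|u_{j+1}|^2)}{|1+\gamma_jwu_{j+1}|^2}. \tag{20}$$

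The function $\ln(1+\gamma_jwu_{j+1})$ is analytic for $|w|\le1$ and vanishes at $w=0$. We thus obtain the Szegő sum rule

$$\langle\ln(1-|u_j|^2)\rangle=\sum_{i\ge j}\ln(1-\gamma_i^2). \tag{21}$$

We call the chain a *horn* if $m_1=d-1$ and the later sizes move monotonically to $l-1$ in unit steps. Then $1-\gamma_0^2=\tau_d$, and the other $\gamma_j$ equal $\pm1/(2m+1)$ for distinct integers $m\ge1$. The exit leads are equivalent, so

$$H=h(T)+T\log(l-1). \tag{22}$$

For $l\ge d$, Jensen's inequality and Eq. (21) give

$$\bar T\ge\tau_d\prod_{m\ge d-1}\Big[1-\frac1{(2m+1)^2}\Big]\ge\tau_d\Big[1-\frac1{4(d-1)}\Big]=\frac{4d-5}{d^2}.$$

This completes the proof of Eq. (3).

To prove Eq. (4), take any $l\ge2$ and give bundle 1 a large integer length $L$. Write $\tau=\tau_d$ and $\nu=1-|u_1|^2$, so that

$$T=\frac{\tau\nu}{|1+\gamma_0w^Lu_1|^2}\le\frac{4\tau}{\nu}.$$

Wallis's product $\prod_{m\ge1}[1-(2m+1)^{-2}]=\pi/4$ and Eq. (21) give $\langle\ln(1/\nu)\rangle\le\ln(4/\pi)$. Hence $\nu<\varepsilon$ on at most a fraction $\ln(4/\pi)/\ln(1/\varepsilon)$ of the period.

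As $L\to\infty$, the phase $w^L$ becomes uniform and independent of $w$, by the Riemann–Lebesgue lemma. Averaging $T$ over this phase gives $\tau\nu/(\tau+\gamma_0^2\nu)\ge\tau\nu/(\tau+\nu)$. Since $H\ge T\log[(l-1)/T]$, we obtain, for $4\tau\le\varepsilon<\pi/4$,

$$\mathcal H_{d,l}\ge\Big[1-\frac{\ln(4/\pi)}{\ln(1/\varepsilon)}\Big]\frac{\varepsilon}{\varepsilon+\tau}\;\tau\log\frac{(l-1)\varepsilon}{4\tau}.$$

On the other side, Eq. (13) gives $\mathcal H_{d,l}\le\tau\log[e(l-1)/\tau]$ for $d\ge7$. Letting first $d\to\infty$ and then $\varepsilon\to0$ proves Eq. (4), uniformly in $l$.

### C. The infinite horn

The limit $l\to\infty$ can be solved exactly. At the vertex between bundles of sizes $n$ and $n+1$, the Neumann condition is Legendre's recurrence,

$$(2n+1)\cos k\,\psi_n=(n+1)\psi_{n+1}+n\psi_{n-1}.$$

With $z=e^{ik}$, it is solved by the Legendre function of the second kind [12],

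$$Q_n=z^{n+1}\int_0^1\frac{s^n\,ds}{\sqrt{(1-s)(1-z^2s)}}. \tag{23}$$

The integral does not vanish for $|z|\le1$, $z\ne\pm1$, because its integrand has positive real part. The admittance of the bundles $m,m+1,\dots$ is

$$\mathcal Y_m=m\,\frac{Q_m/Q_{m-1}-\cos k}{i\sin k}=-i\frac{d}{dk}\ln Q_{m-1}. \tag{24}$$

The last equality uses $(x^2-1)Q'_{m-1}(x)=m(Q_m-xQ_{m-1})$.

As $m\to\infty$ the weight in Eq. (23) concentrates at $s=1$. Thus $Q_m/Q_{m-1}\to z$ and $\mathcal Y_m/m\to1$. By Eq. (10), it follows that $\operatorname{Re}\mathcal Y_m>0$ for all $m$.

A finite horn is obtained by replacing $\mathcal Y_{l-1}$ with $l-1$. The hyperbolic distance between these two loads tends to zero, and Eq. (10) preserves it for real $k$. Therefore

$$r\to r_\infty=\frac{1-\mathcal Y_{d-1}}{1+\mathcal Y_{d-1}}\qquad(0<k<\pi). \tag{25}$$

Now take $d=3$. From $Q_0=2\operatorname{artanh}z$ we get

$$\frac1{\mathcal Y_1}=\frac{1-z^2}{z}\operatorname{artanh}z=1-2A(w),\qquad A(w)=\sum_{n\ge1}\frac{w^n}{4n^2-1}.$$

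Equation (10) with $m=1$ then yields

$$-wr_\infty=\frac{A}{1-A}=\sum_{n\ge1}b_nw^n,\qquad b_1,\dots,b_5=\tfrac13,\ \tfrac8{45},\ \tfrac{104}{945},\ \tfrac{1048}{14175},\ \tfrac{24536}{467775}.$$

The $b_n$ are positive, and they sum to 1 because $A(1)=1/2$.

They are also nonincreasing. Kaluza's theorem [13] states that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the constant term. We apply it to

$$\frac{1-A}{1-w}=\sum_{n\ge0}\frac{n+1}{2n+1}\,w^n,$$

whose reciprocal is $(1-w)(1+\sum_nb_nw^n)$. Parseval's identity now gives

$$\langle R_\infty\rangle\le\sum_{n\le4}b_n^2+b_5\Big(1-\sum_{n\le4}b_n\Big)<0.177. \tag{26}$$

Thus $\langle T_\infty\rangle>0.823$. Together with Eqs. (22) and (25), this completes the proof of Eq. (1).

### D. Horns with a fishbone tail

To obtain the factor 2 in Eq. (2), we let the wave leak out slowly. Take the bundles $1,2,\dots,M-1$, ending at a vertex labeled 0. Continue with vertices $1,\dots,n$, each joined to the preceding one by $M$ unit edges. At each of the vertices $1,\dots,n-1$, attach a unit edge whose far end carries $N$ leads. We choose $n=\lceil N\ln N\rceil$, so that $\log E/\log N\to1$ at fixed $M$.

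For fixed $k\in(0,\pi)$, each side edge has admittance

$$y=\frac{N\cos k-i\sin k}{\cos k-iN\sin k}=i\cot k+\frac1{N\sin^2k}+O(N^{-2}).$$

The vertex values obey

$$\psi_{j+1}+\psi_{j-1}=\Big(2\cos k-\frac{iy\sin k}{M}\Big)\psi_j,\qquad\psi_{n-1}=\cos k\,\psi_n .$$

We restrict $k$ to the band where $\cos\phi=(1+1/2M)\cos k$ defines an angle $\phi\in(0,\pi)$. The decaying characteristic root $\mu$ of the recurrence then satisfies

$$\mu\to e^{i\phi},\qquad|\mu|=1-\frac1{2MN\sin k\sin\phi}+O(N^{-2}).$$

In particular $\mu^n\to0$. The solution is proportional to $\mu^j+\kappa\mu^{2n-j}$, where $\kappa=(\cos k-\mu^{-1})/(\mu-\cos k)$ stays bounded. The admittance $Y$ of the tail at vertex 0 therefore tends to

$$M\,\frac{e^{i\phi}-\cos k}{i\sin k}, \tag{27}$$

and $T$ tends to a limit $T_M(k)$.

Flux conservation gives $|\psi_0|^2\operatorname{Re}Y=T\le1$, and the limit (27) has positive real part. So all the $\psi_j$ are bounded uniformly in $N$. Each exit probability has the form $|\psi_j|^2/|\cos k-iN\sin k|^2$, which is at most $C/N^2$ with $C=C(k,M)$. Hence $H\ge T\log(N^2/C)$.

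Consecutive values of $N$ give edge numbers whose logarithms have ratio tending to 1. Fatou's lemma thus yields

$$\liminf_{E\to\infty}\frac{\mathcal H^E}{2\log E}\ge\frac1\pi\int_{\rm band}T_M\,dk.$$

As $M\to\infty$, the band fills $(0,\pi)$ and the ratio of (27) to $M$ tends to 1. The argument for Eq. (25) then gives $T_M\to T_\infty$. A second use of Fatou's lemma, with Eq. (26), completes the proof of Eq. (2).

## V. Other results

### A. Rényi entropies

Following Ref. [3], put $H_\alpha=(1-\alpha)^{-1}\log\sum_jp_j^\alpha$. For $\alpha>1$ we have both $H_\alpha\le-\frac{\alpha}{\alpha-1}\log R$ and $H_\alpha\le\log l$. Equation (9), with $c=\frac{\alpha-1}\alpha\log l$, shows that $\bar H_\alpha$ never exceeds the right side of Eq. (5).

For horns,

$$\sum_jp_j^\alpha=R^\alpha+(l-1)^{1-\alpha}T^\alpha\to R_\infty^\alpha .$$

By Fatou's lemma, Eq. (5) follows once we show that $\langle\log R_\infty\rangle=\log r_0^2$.

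Write $\mathcal Y=\mathcal Y_{d-1}$, $\Lambda=(d-1)(d-2)$ and $\eta=\operatorname{Im}k>0$. Legendre's equation and Eq. (24) give $\partial_\eta\mathcal Y=\mathcal Y^2-i\mathcal Y\cot k-\Lambda$. Therefore

$$\tfrac12\partial_\eta|\mathcal Y|^2=(|\mathcal Y|^2-\Lambda)\operatorname{Re}\mathcal Y-|\mathcal Y|^2\operatorname{Re}(i\cot k).$$

Both real parts are positive, so the derivative is negative whenever $|\mathcal Y|^2\le\Lambda$. If this inequality held at some point, it would persist as $\eta\to\infty$. That contradicts $\mathcal Y\to d-1$.

Hence $|\mathcal Y|^2>\Lambda\ge2$, and $|r_\infty|\ge(\sqrt2-1)/(\sqrt2+1)$. The function $\log|r_\infty|$ is then bounded and harmonic in the disk $|w|<1$. Its boundary mean equals its central value $\log|r_0|$, which proves Eq. (5).

In particular, the supremum over all graphs is $\frac{\alpha}{\alpha-1}\log9$. For $0<\alpha<1$, by contrast, Eq. (21) and Wallis's product show that the horn with $d=3$ has

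$$\bar H_\alpha\ge\log(l-1)-\frac{\alpha}{1-\alpha}\log\frac4\pi .$$

The maximal entropy therefore grows like $\log l$ for $\alpha<1$, like a proper fraction of $\log l$ for $\alpha=1$, and stays bounded for $\alpha>1$.

### B. Two leads

Let $x=R-T$ and $\Delta=\det S$. Unitarity gives $x\Delta=S_{11}S_{22}+S_{12}S_{21}$. Call the constant term of this function $f_0$, and put $\delta=\det S_0$. Equation (8) gives $\langle x\operatorname{Re}\Delta\rangle=f_0$ and $\langle(\operatorname{Re}\Delta)^2\rangle=(1+\delta^2)/2$. By Cauchy–Schwarz,

$$\langle x^2\rangle\ge\frac{2f_0^2}{1+\delta^2}.$$

If the leads end at different vertices, then $f_0=\delta\ge1/9$, so $\langle x^2\rangle\ge1/41$. If they share a vertex, then $f_0=(1-2/d)^2+4/d^2\ge1/2$, so $\langle x^2\rangle\ge1/4$. Since $H\le1-x^2/(2\ln2)$, every two-lead graph obeys

$$\bar H\le1-\frac1{82\ln2}<0.983. \tag{28}$$

For a lower bound, take the chain with sizes $(1,2,4,1)$, which has six edges. Equation (19) gives

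$$R=\frac{|3(1-w)(9+5w)|^2}{|45-4w-9w^2|^2},\qquad T=\frac{32^2}{|45-4w-9w^2|^2}=\sum_\pm\omega_\pm\frac{1-\zeta_\pm^2}{|1-\zeta_\pm w|^2},$$

where $\zeta_\pm=(2\pm\sqrt{409})/45$ and $\omega_\pm=\frac4{15}(1\pm3/\sqrt{409})$.

Put $P(w)=3(1-w)(9+5w)$, so that

$$H=\log|45-4w-9w^2|^2-\log|P|^2+T\log|P/32|^2 .$$

Neither polynomial vanishes in $|w|<1$, and $T$ is a sum of Poisson kernels. Since $P(\zeta_\pm)/32=(79\mp\sqrt{409})/108$, Poisson's formula gives

$$\bar H=2\log\frac53-\frac8{15}-\frac{8}{5\sqrt{409}}\log\frac{79+\sqrt{409}}{79-\sqrt{409}}=0.8808\ldots \tag{29}$$

The largest two-lead value quoted in Ref. [1] is $0.844156$, for a graph with fourteen edges.

### C. Approaching the Shannon value

A single vertex with four leads has $p_j=1/4$, so $\mathcal H_4=\log4$.

Let now $l\ge6$, and put $W=|5\pm4e^{i\lambda k}|^2$, which has $\langle W\rangle=41$ and $\langle W^2\rangle=2481$. For $d=3$ take $\lambda$ from Eq. (15), and for $d\ge4$ take any $\lambda>0$. For a suitable sign, Eq. (8) gives

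$$\langle|r|W\rangle\ge\big|\langle re^{-i\lambda k}(5\pm4e^{i\lambda k})^2\rangle\big|=25|r_\lambda|+40|r_0|\ge\frac{460}{27}>\frac{41}{\sqrt6}.$$

Relative entropy dominates the squared Hellinger distance, so $\log l-H\ge(|r|-l^{-1/2})^2/\ln2$. Cauchy–Schwarz then yields

$$\log l-\bar H\ge\frac{(460/27-41/\sqrt6)^2}{2481\ln2}>5\times10^{-5}.$$

This completes the proof of (v).

For $l=3$ and $l=5$ we obtain a gap under one assumption: no vertex is *balanced*, that is, carries as many leads as edge ends [14]. A vertex with $m$ leads contributes $|2m-d_v|/d_v\ge3^{-m}$ to $|\det S_0|$, so $|\det S_0|\ge3^{-l}$. By unitarity, $p_j\det S$ equals $S_{j1}$ times its cofactor. Equation (8) therefore gives

$$\langle|p_j-1/l|\rangle\ge3^{-l}\,\big|(S_0)_{j1}(S_0^{-1})_{1j}-1/l\big|.$$

If some lead $j$ is not at the entrance vertex, the last factor equals $1/l$. Otherwise, for $j\ne1$, it equals $|4/[d(2l-d)]-1/l|$. This is at least $l^{-3}$, because $(d-l)^2\ne l(l-4)$ for $l=3,5$. Pinsker's inequality then gives a uniform gap. Among graphs without balanced vertices, the Shannon value can thus be approached only for $l=4$.

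## VI. Conclusion

We have extended the average scattering entropy to arbitrary edge lengths and bounded it over all Neumann graphs. The basic constraint is that a wave cannot branch without producing echoes, and analyticity prevents these echoes from being canceled on average. Horns, which branch one edge at a time, come close to the resulting limits. They attain the large-degree law (4) asymptotically and the Rényi supremum (5) in the limit of many leads.

The results also address the question of complexity raised in Ref. [1]. By Eq. (17), a graph with large $\bar H$ needs a number of edges exponential in $\bar H$, and Eq. (2) locates the exponent to about five percent. By Eq. (18), arbitrarily complicated graphs can have the same entropy as a small star.

Some points remain open. We have not determined the exact constants in Eqs. (1) and (2), or shown that the limits exist. The value of $\mathcal H_2$ is known only to lie between Eqs. (29) and (28). We have also not decided whether balanced vertices allow the Shannon value to be approached for three or five leads.
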